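\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathbf e}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\tE}{\widetilde E}

\begin{document}

\title[Exact limit regularity for Dirichlet and Neumann problems]
{The exact limit regularity for Dirichlet and Neumann problems on $C^{1}$ and $C^{1,\omega}$ domains}
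\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every concave modulus of continuity $\omega$ with $\omega(t)/t\to\infty$, we determine all Besov and Triebel--Lizorkin spaces with $0<p<\infty$ that contain the solutions of $\Delta v=g$, with smooth $g$ and zero Dirichlet or Neumann data, on every bounded $C^{1,\omega}$ domain in $\R^d$. We construct one domain on which each solution is either smooth up to the boundary or belongs to exactly these spaces. In the class of $C^1$ domains the optimal space is $B^{1+1/p}_{p,\max(p,2)}$, so that $W^{1+1/p,p}$ regularity fails for all $p<2$. For $1\le p<2$ it holds throughout the class $C^{1,\omega}$ if and only if $\int_0\omega(t)^p|\log t|^{-p/2}\,dt/t<\infty$.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Electric and magnetic fields of finite energy in a perfectly conducting cavity $\Omega\subset\R^3$ are described by the spaces
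\[
 X_N=H(\div,\Omega)\cap H_0(\curl,\Omega),\qquad X_T=H_0(\div,\Omega)\cap H(\curl,\Omega).
\]
On a bounded Lipschitz domain both are contained in $H^{1/2}=B^{1/2}_{2,2}$, see \cite{Co90}. Costabel \cite{Co19} found a $C^1$ domain on which neither is contained in $H^{1/2+\eps}$ for any $\eps>0$. This fixes the critical order of differentiability, but does not say what happens at that order. Nor does it say which data produce singular fields, or how much smoothness of the boundary removes them. We answer these questions for gradient fields with smooth divergence. One consequence is the following.

\begin{proposition}\label{P:Maxwell}
There is a bounded $C^1$ domain in $\R^3$ such that, for every non-zero polynomial $g$ with mean value zero, the solutions in $X_N$ and in $X_T$ of $\div u=g$, $\curl u=0$ belong to no space $B^{1/2}_{2,q}$ with $q<2$ and to no space $W^{1/p,p}$ with $1\le p<2$.
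\end{proposition}

Our main result concerns the underlying scalar problems on a bounded domain $\Omega\subset\R^d$, $d\ge2$, with outward unit normal $n$:
\begin{align}
\label{E:Dir} \Delta v&=g\quad\text{in }\Omega, & v&=0\quad\text{on }\partial\Omega,\\
\label{E:Neu} \Delta v&=g\quad\text{in }\Omega, & \partial_nv&=0\quad\text{on }\partial\Omega.
\end{align}
By a \emph{solution} we always mean a real variational solution $v\in H^1(\Omega)$ of \eqref{E:Dir} or of \eqref{E:Neu} with some $g\in C^\infty(\overline\Omega)$. We call $v$ \emph{flat} if $v\in C^\infty(\overline\Omega)$ and all its derivatives of positive order vanish on $\partial\Omega$.

The Besov spaces $B^s_{p,q}(\Omega)$ and the Triebel--Lizorkin spaces $F^s_{p,q}(\Omega)$ are defined by restriction from $\R^d$, see \cite{Tr}. Throughout the paper
\[
 s\in\R,\quad 0<p<\infty,\quad 0<q\le\infty,\qquad \sigma=s-1-\tfrac1p,\qquad r=\max(p,2).
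\]
Recall that $H^{s,p}=F^s_{p,2}$ for $p>1$, and that $W^{s,p}=B^s_{p,p}$ for $p\ge1$ and non-integer $s>0$.

The regularity theory of \eqref{E:Dir} and \eqref{E:Neu} on $C^1$ and Lipschitz domains goes back to Fabes, Jodeit and Rivi\`ere \cite{FJR} and to Jerison and Kenig \cite{JK81,JK95}. On $C^1$ domains it gives $v\in W^{s,p}$ for $1<p<\infty$ and $s<1+\frac1p$. In the opposite direction, \cite[Theorem~1.2(b)]{JK95} provides a $C^1$ domain and a solution of \eqref{E:Dir} outside $W^{2,1}$. The main theorem of \cite{Co19} provides a $C^1$ domain and, for each of the two problems, a bounded right hand side for which $v\notin W^{1+\frac1p+\eps,p}$ for all $p\ge1$ and $\eps>0$. Cioica-Licht and Weimar \cite{CW} used the example of \cite{JK95} to identify, for the Dirichlet problem, the supremum of the attainable orders in the Besov scale of adaptive approximation. The recent papers \cite{JK26,LYYYZ} on the order $\frac32$ deal with different questions, namely rough data and interpolation of Sobolev spaces.

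By a \emph{modulus} we mean a continuous concave function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0)=0$, $\omega(1)=1$ and $\omega(t)/t\to\infty$ as $t\to0$. We write $\omega_j=\omega(2^{-j})$. A bounded $C^1$ domain is of class $C^{1,\omega}$ if $|n(X)-n(Y)|\le C\omega(|X-Y|)$ on its boundary. Every bounded $C^1$ domain lies in one of these classes, and the condition on $\omega(t)/t$ leaves out only the class $C^{1,1}$.

We call $(s,p,q)$ \emph{admissible} for $\omega$ in each of the following cases:
\begin{equation}\label{E:adm}
\begin{array}{ll}
 \sigma<0; &\\[2pt]
 \sigma=0,\ q\ge r; &\\[2pt]
 \sigma=0,\ q<r &\text{and}\quad (j^{-1/r}\omega_j)_{j\ge1}\in\ell^q;\\[2pt]
 \sigma>0 &\text{and}\quad (2^{j\sigma}\omega_j)_{j\ge1}\in\ell^q.
\end{array}
\end{equation}
Since $2^j\omega_j\to\infty$, admissibility implies $\sigma<1$.

\begin{theorem}\label{T:main}
Let $d\ge2$ and let $\omega$ be a modulus.

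{\rm(a)} On every bounded $C^{1,\omega}$ domain $\Omega\subset\R^d$, every solution belongs to $B^s_{p,q}(\Omega)$ if $(s,p,q)$ is admissible, and to $F^s_{p,q}(\Omega)$ if $(s,p,p)$ is admissible.

{\rm(b)} There is a bounded $C^{1,\omega}$ domain $\Omega\subset\R^d$, diffeomorphic to a ball, such that for every solution $v$ that is not flat, and for all $s,p,q$,
\begin{align*}
 v\in B^s_{p,q}(\Omega)&\iff (s,p,q)\text{ is admissible},\\
 v\in F^s_{p,q}(\Omega)&\iff (s,p,p)\text{ is admissible}.
\end{align*}
\end{theorem}

A modulus that tends to zero slowly gives the sharp form of Costabel's theorem.

\begin{corollary}\label{C:C1}
There is a bounded $C^1$ domain $\Omega\subset\R^d$ on which every solution $v$ that is not flat satisfies
\begin{align*}
 v\in B^{1+\frac1p}_{p,q}(\Omega)&\iff q\ge\max(p,2) &&(0<p<\infty),\\
 v\in W^{1+\frac1p,p}(\Omega)&\iff p\ge2 &&(1\le p<\infty).
\end{align*}
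For $p>1$ the second line also holds with $H^{1+\frac1p,p}$. If a measurable weight $\Xi\ge1$ on $\R^d$ with $\Xi(\xi)\to\infty$ as $|\xi|\to\infty$ is given, $\Omega$ can be chosen so that, in addition, no such $v$ has an extension $V$ with $(1+|\xi|)^{3/2}\,\Xi\,\widehat V\in L^2(\R^d)$.
\end{corollary}

\begin{corollary}\label{C:threshold}
Let $1\le p<2$. For either boundary condition, all solutions on all bounded $C^{1,\omega}$ domains in $\R^d$ belong to $W^{1+\frac1p,p}$ if and only if
\[
 \int_0^{1/2}\frac{\omega(t)^p}{|\log t|^{p/2}}\,\frac{dt}t<\infty .
\]
\end{corollary}

For $\omega(t)\simeq|\log t|^{-\beta}$ this means $\beta>\frac1p-\frac12$. Thus the threshold for integrable second derivatives is $\beta>\frac12$, which is weaker than the Dini condition $\beta>1$.

\begin{remark}\label{R:data}
Flat solutions exist on every domain, for instance $v\in C_0^\infty(\Omega)$, so the exception in (b) cannot be avoided. The right hand side of a flat solution vanishes to infinite order on all of $\partial\Omega$. Every other smooth $g$, with mean value zero in the Neumann case, therefore gives the worst possible regularity. For the Neumann problem with $d\ge3$, the right hand side in the arXiv version of \cite{Co19} was only shown to be H\"older continuous.
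\end{remark}

\begin{remark}\label{R:known}
Some cases of the theorem have predecessors. For $p>1$, the first two lines of \eqref{E:adm} in part (a) follow from the known theory, see \cite{FJR} and \cite[\S5]{JK95}. For $W^{2,p}$, $p>1$, the last line becomes $\int_0^1(\omega(t)/t)^p\,dt<\infty$. This condition and its sharpness appear in the work of Maz'ya and Shaposhnikova \cite[Chapter~14]{MS}, and Filonov's $C^{3/2}$ domain \cite{Fi} is a counterexample for $p=2$, $\omega(t)=t^{1/2}$.

The introduction of the arXiv version of \cite{Co19} states that smooth data give $v\in H^{1+\frac1p,p}$ on $C^1$ domains for all $p>1$. By Corollary~\ref{C:C1} this must be restricted to $p\ge2$; the results of that paper are not affected.

Dahlke and DeVore \cite{DD} proved regularity in the scale $B^\alpha_{\tau,\tau}$, $\frac1\tau=\frac\alpha d+\frac12$, for $\alpha<\frac{3d}{2(d-1)}$, and by \cite{CW} this number cannot be increased. At the endpoint one has $\alpha=1+\frac1\tau$ and $\tau<2$, so Corollary~\ref{C:C1} excludes the endpoint too, in every dimension and for both boundary conditions.
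\end{remark}

To obtain Proposition~\ref{P:Maxwell}, take the domain of Corollary~\ref{C:C1}. It is diffeomorphic to a ball, so the fields in question are gradients of solutions, and these are not flat. The excluded regularity of $\nabla v$ would give $v\in B^{3/2}_{2,q}$ or $v\in W^{1+\frac1p,p}$, respectively.

The idea of a boundary so rough that a regular field with one vanishing trace must vanish there altogether is due to Filonov \cite{Fi} and was developed in \cite{Co19}. Those arguments use traces of positive smoothness, which are not available at the critical order. We test the weak form of the boundary condition against wavelets instead. This bounds each wavelet coefficient of the normal by the oscillation of $\nabla v$ in an adjacent box. Section~\ref{S:f} constructs a function with coefficients as large as $\omega$ permits. Section~\ref{S:layers} translates function space regularity into estimates in boundary layers. Parts (a) and (b) of the theorem are proved in Sections~\ref{S:upper} and~\ref{S:lower}.

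\section{A function with large wavelet coefficients}\label{S:f}

We group the dyadic scales into blocks on which $\omega$ is essentially constant:
\[
 J_m=\{j\ge0\mid 8^{-m-1}<\omega_j\le8^{-m}\},\qquad N_m=\#J_m,\qquad j_m=\max J_m\qquad(m\ge0).
\]
Concavity gives $\omega_j/2\le\omega_{j+1}\le\omega_j$, so the $J_m$ are consecutive intervals of integers with $N_m\ge3$. The numbers $\lambda_m=2^{j_m}8^{-m}$ satisfy
\begin{equation}\label{E:lambda}
 \lambda_m=2^{N_m-3}\lambda_{m-1},\qquad \lambda_m\ge2^{j_m}\omega_{j_m}\to\infty .
\end{equation}
Hence the set $\cM=\{m\ge1\mid N_m\ge4\}$ is infinite.

Fix a real Daubechies wavelet $\psi\in C^1(\R)$, see \cite{Dau}. It is supported in some interval $[-K,K]$, it is orthogonal to affine functions, and the functions $2^{j/2}\psi(2^jx-k)$ are orthonormal. Let $\cD_j$ be the set of intervals $I=2^{-j}[k,k+1)$, $k\in\mathbb Z$, and put $\psi_I(x)=\psi(2^jx-k)$.

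\begin{lemma}\label{L:f}
There is a $1$-periodic function $f$ with $|f(x)-f(y)|\le C\omega(|x-y|)$ for which the step functions
\[
 w_j(x)=2^j\Big|\int_\R f\,\psi_I\Big|\qquad(x\in I\in\cD_j)
\]
have the following properties.

{\rm(i)} $w_{j_m}\equiv8^{-m}$ for all $m\in\cM$.

{\rm(ii)} Let $1\le p<\infty$, and let $\theta\ge0$ be bounded and measurable, with compact support and $\int\theta>0$. Then there is $c>0$ such that for all large $m\in\cM$
\[
 \sum_{j\in J_m}\|w_j\|_{L^p(\theta\,dx)}\ge c\,8^{-m}N_m^{1-1/r}.
\]
\end{lemma}

\begin{proof}
If $G$ is a union of intervals of $\cD_j$, let $\Psi_j[G]=\sum_{I\in\cD_j,\,I\subset G}\psi_I$. Then
\[
 |\Psi_j[G]|\le C_0,\qquad |\Psi_j[G]'|\le C_02^j,
\]
where $C_0$ depends only on $\psi$. We shall take $f=\sum_jc_j\Psi_j[G_j]$.

Fix $m\in\cM$, and let $i=\min J_m$ and $L=\lfloor(N_m-1)/2\rfloor\ge N_m/4$. The block $J_m$ contains the three disjoint sets
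\[
 J_m'=\{i,\dots,i+L-1\},\qquad J_m''=\{i+L,\dots,i+2L-1\},\qquad\{j_m\}.
\]
We use a different kind of oscillation on each of them. All the sets $G_j$ will have period $2^{-i}$.

\emph{Small oscillations on large sets.} For $j\in J_m'$ put $c_j=8^{-m}L^{-1/2}$. We choose $G_j$ by the classical device of stopping a sum where it becomes large. Let $C_1=2+C_0(K+1)$ and $S_i=0$. Given $S_j$, let $G_j$ be the union of those $I\in\cD_j$ for which $|S_j|\le C_1$ on $\supp\psi_I$, and set
\[
 S_{j+1}=S_j+L^{-1/2}\Psi_j[G_j].
\]
The sum changes only at points where $|S_j|\le C_1$, so all these sums are bounded by $C_1+C_0$. Since $|S_j'|\le C_02^j$, we have $|S_j|>2$ outside $G_j$. By orthogonality, $\int_0^1S_j^2\le1$. Thus $G_j$ has density at least $\frac34$.

\emph{Large oscillations on small sets.} For $j\in J_m''$ put $c_j=8^{-m}$. Choose the integer $l$ with $L\le2^l<2L$, and let $G_j$ be the union of the intervals $2^{-i-l}[k,k+1)$ with $k\equiv j\pmod{2^l}$. As $j\ge i+L\ge i+l$, this is a union of intervals of $\cD_j$. These $L$ sets are disjoint, each has density at most $1/L$, and their union has density at least $\frac12$. The support of $\Psi_j[G_j]$ lies within distance $K2^{-i-l}$ of $G_j$. The supports therefore have bounded overlap, and $\sum_{j\in J''_m}\Psi_j[G_j]$ is bounded independently of $m$.

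\emph{The last scale.} Put $c_{j_m}=8^{-m}$ and $G_{j_m}=\R$.

For all remaining $j$ put $c_j=0$. Then $f=\sum_{m\in\cM}8^{-m}f_m$ with $|f_m|\le C$ and $|f_m'|\le C2^{j_m}$. By \eqref{E:lambda}, $\lambda_m$ at least doubles at each $m\in\cM$. So for $|x-y|\le2^{-j}$ and $j\in J_\mu$, $\mu\ge1$,
\[
 |f(x)-f(y)|\le C2^{-j}\sum_{m\in\cM,\,m<\mu}\lambda_m+C\sum_{m\ge\mu}8^{-m}
 \le C2^{-j}\lambda_{\mu-1}+C8^{-\mu}\le C\omega_j .
\]
This gives the modulus of continuity. Orthogonality gives $w_j=c_j1_{G_j}$, and hence (i).

For (ii), note that the averages of $\theta$ over the intervals of $\cD_i$ converge to $\theta$ in $L^1$ as $i\to\infty$. Therefore, for large $m$, every $2^{-i}$-periodic set $G$ of density at least $\frac12$ satisfies $\int_G\theta\ge\frac14\int\theta$. If $p\le2$, apply this to each $G_j$, $j\in J_m'$. These indices then contribute at least $c\,8^{-m}L^{1/2}$ to the sum. If $p>2$, apply it to the union of the $G_j$, $j\in J_m''$. Since $\int_{G_j}\theta\le C/L$ for these $j$,
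\[
 \sum_{j\in J_m''}\Big(\int_{G_j}\theta\Big)^{1/p}\ge(L/C)^{1-1/p}\sum_{j\in J_m''}\int_{G_j}\theta\ge c\,L^{1-1/p}.\qedhere
\]
\end{proof}

\section{Harmonic functions in boundary layers}\label{S:layers}

Let $\Omega$ be a bounded Lipschitz domain. We split every solution as
\[
 v=v_0+h,\qquad v_0\in C_0^\infty(\R^d),\qquad h\in H^1(\Omega)\text{ harmonic},
\]
by cutting off the Newton potential of a smooth compactly supported extension of $g$. Only $h$ matters for the regularity of $v$. From now on, constants may depend on $\Omega$, on $v$ and on the exponents.

Let $\delta$ be the distance to $\partial\Omega$. Divide $\Omega$ into the layers $\Omega_0=\{\delta>\frac12\}$ and $\Omega_j=\{2^{-j-1}<\delta\le2^{-j}\}$, $j\ge1$, and put
\[
 E^{(l)}_j(p)=2^{-j(l-1)}\Big(2^j\int_{\Omega_j}|\nabla^lh|^p\Big)^{1/p},\qquad E_j(p)=E_j^{(3)}(p).
\]
Since $|\Omega_j|\le C2^{-j}$, H\"older's inequality gives
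\begin{equation}\label{E:Holder}
 E_j(p)\le CE_j(p_1)\quad(p\le p_1),\qquad
 E_j(1)\le E_j(p)^\vartheta E_j(2)^{1-\vartheta}\quad(p<1),
\end{equation}
where $\frac\vartheta p+\frac{1-\vartheta}2=1$.

The next lemma is of a well-known type, see \cite[\S4]{JK95} and \cite{KMM}. We include a proof that covers all the indices we need.

\begin{lemma}\label{L:layers}
Let $l\ge2$ and $0\le\sigma<l-1$. Then
\begin{align*}
 h\in B^s_{p,q}(\Omega)&\iff\big(2^{j\sigma}E_j^{(l)}(p)\big)_j\in\ell^q,\\
 h\in F^s_{p,q}(\Omega)&\iff\big(2^{j\sigma}E_j^{(l)}(p)\big)_j\in\ell^p.
\end{align*}
\end{lemma}

\begin{proof}
We omit the argument $p$. For a harmonic function $w$ and a large constant $\kappa$, let
\[
 M_kw(X)=\sup\{|w(Y)|\mid Y\in\Omega,\ |Y-X|\le\kappa2^{-k},\ \delta(Y)\ge2^{-k}/\kappa\}.
\]
For every $p>0$, $|w(Y)|^p$ is bounded by a constant times the mean of $|w|^p$ over any ball in $\Omega$ centered at $Y$, see \cite[\S9]{FS}. A ball of radius $C2^{-k}$ meets $\Omega_j$ in measure at most $C2^{-j}2^{-k(d-1)}$. Fubini's theorem now gives
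\begin{equation}\label{E:max}
 2^j\int_{\Omega_j}(M_kw)^p\le C\sum_{|i-k|\le C}2^i\int_{\Omega_i}|w|^p\qquad(0\le k\le j).
\end{equation}

\emph{Step 1: The conditions do not depend on $l$.} Interior estimates and \eqref{E:max} give $E_j^{(l+1)}\le C\sum_{|i-j|\le C}E_i^{(l)}$. Conversely, integration along the vertical direction of a boundary chart gives $|\nabla^lh|\le C+C\sum_{k\le j}2^{-k}M_k(\nabla^{l+1}h)$ on $\Omega_j$. With $\bar p=\min(p,1)$, it follows from \eqref{E:max} that
\[
 \big(E_j^{(l)}\big)^{\bar p}\le C2^{-j(l-1)\bar p}+C\sum_{k\le j+C}\big(2^{(k-j)(l-1)}E_k^{(l+1)}\big)^{\bar p}.
\]
Now use $\sigma<l-1$ and the fact that convolution with a geometrically decaying sequence is bounded on every $\ell^q$. So we may take $l$ as large as we wish.

\emph{Step 2: Necessity.} Let $V$ be an extension of $h$. Take a radial $\eta\in C_0^\infty(\{|X|<\frac12\})$ with integral $1$, and for $|\gamma|=l$ put $\eta_j^\gamma=2^{jd}(\partial^\gamma\eta)(2^j\cdot)$. By the mean value property,
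\begin{equation}\label{E:mean}
 2^{-jl}\partial^\gamma h=\eta_j^\gamma*V\quad\text{on }\Omega_j .
\end{equation}
Hence $2^{j\sigma}E_j^{(l)}\le C\sum_\gamma2^{js}\|\eta_j^\gamma*V\|_{L^p(\Omega_j)}$. For large $l$, the estimates for local means \cite{Tr,Ry} say that the sequence $(2^{js}\eta_j^\gamma*V)_j$ lies in $\ell^q(L^p)$ if $V\in B^s_{p,q}(\R^d)$, and in $L^p(\ell^\infty)$ if $V\in F^s_{p,q}(\R^d)$. Both implications follow, the second because the layers are disjoint.

\emph{Step 3: Sufficiency.} It is enough to consider $w=\chi h$, where $\chi$ is a cut-off function near whose support $\Omega$ coincides with the region $D$ above a Lipschitz graph. Let $\mathcal K$ be a narrow open vertical cone with $D+\mathcal K\subset D$. We use Rychkov's characterization \cite[Theorem~3.2]{Ry}. For large $l$ it provides $\phi_0,\phi\in C_0^\infty(-\mathcal K)$, with $\phi$ orthogonal to polynomials of degree less than $l$, such that the following holds with $\phi_j=2^{jd}\phi(2^j\cdot)$, $j\ge1$. If $(2^{js}\phi_j*w)_{j\ge0}$ lies in $\ell^q(L^p(D))$, then $w\in B^s_{p,q}(D)$. If it lies in $L^p(D;\ell^q)$, then $w\in F^s_{p,q}(D)$.

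Each $\phi_j*w$ is bounded and has bounded support, so only large $j$ matter. For these, Taylor's formula gives
\[
 |\phi_j*w|\le C2^{-jl}\sum_{\mu=0}^lM_{\min(j,k)}(\nabla^\mu h)\quad\text{on }D\cap\Omega_k ,
\]
and $\phi_j*w=0$ on $D\setminus\Omega$. By \eqref{E:max}, with $\alpha=\min(l-s,\frac1p)>0$,
\begin{equation}\label{E:jk}
 2^{js}\|\phi_j*w\|_{L^p(D\cap\Omega_k)}\le C2^{-\alpha|j-k|}\,b_{\min(j,k)},\qquad
 b_i=\sum_{\mu=0}^l\sum_{|i'-i|\le C}2^{i(\sigma+\mu-l)}E_{i'}^{(\mu)} .
\end{equation}
The terms of $b_i$ with $\mu>\sigma+1$ have the assumed summability by Step 1. The other terms decay geometrically if $l$ is large, since $|\nabla^\mu h|\le C\delta^{-\mu-d/2}$. For the Besov space, take the $\ell^p$ norm of \eqref{E:jk} in $k$ and then the $\ell^q$ norm in $j$. For the Triebel--Lizorkin space we may assume $q\le p$. By Minkowski's inequality on each layer it is then enough to take the $\ell^q$ norm in $j$ followed by the $\ell^p$ norm in $k$. In both cases the result is finite.
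\end{proof}

Since $E^{(2)}_j(1)=\int_{\Omega_j}|\nabla^2h|$, the lemma shows in particular that
\begin{equation}\label{E:W21}
 v\in W^{2,1}(\Omega)\iff v\in B^2_{1,1}(\Omega).
\end{equation}

\section{Regularity on every $C^{1,\omega}$ domain}\label{S:upper}

Write points of $\R^d$ as $X=(x,x_d)$, and let $\Gamma$ be the fundamental solution of $\Delta$. For a Lipschitz function $\varphi$ of $x$ put
\[
 \Phi(x)=(x,\varphi(x)),\qquad \nu=(-\nabla\varphi,1),\qquad
 \cR_ib(X)=\int_{\R^{d-1}}\partial_i\Gamma(X-\Phi(y))\,b(y)\,dy .
\]
We use three classical results. In (F2) and (F3) we assume $\|\nabla\varphi\|_\infty\le1$.

\begin{itemize}
\item[(F1)] On a bounded $C^1$ domain, the nontangential maximal function of the gradient of a solution lies in $L^p(\partial\Omega)$ for all $p<\infty$. The gradient has nontangential limits almost everywhere, which are normal in the case \eqref{E:Dir} and tangential in the case \eqref{E:Neu}. A harmonic function with nontangential maximal function in $L^2$ is determined by its nontangential limits. See \cite{FJR}, and \cite{HMT} for a more general setting.

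\item[(F2)] For $1<p<\infty$ and Lipschitz $\zeta$, the singular integrals with kernels
\[
 \partial_i\Gamma(\Phi(x)-\Phi(y))\quad\text{and}\quad(\zeta(x)-\zeta(y))\,\partial_i\partial_k\Gamma(\Phi(x)-\Phi(y))
\]
and their truncations are bounded on $L^p(\R^{d-1})$, with norms at most $C$ and $C\|\nabla\zeta\|_\infty$, where $C=C(d,p)$. If $R_i=R_i^\varphi$ is the principal value operator with the first kernel, then the nontangential limit of $\cR_ib$ from above is $\frac{\nu_i}{2|\nu|^2}b+R_ib$. See \cite{CMM,CDM,HMT}.

\item[(F3)] $\int_0^\infty\|\tau\,\nabla\cR_ib(\Phi(\cdot)+\tau\e_d)\|_2^2\,\frac{d\tau}\tau\le C\|b\|_2^2$. This is Dahlberg's area integral estimate \cite{Dah}, see also \cite{JK26}, combined with \cite{CMM}.
\end{itemize}

\begin{proposition}\label{P:upper}
On a bounded $C^{1,\omega}$ domain, every solution satisfies
\begin{equation}\label{E:tail}
 \sum_{k\ge j}E_k(p)^r\le C\omega_j^{\,r}\qquad(j\ge0,\ 0<p<\infty).
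\end{equation}
\end{proposition}

\begin{proof}
By \eqref{E:Holder} we may assume $p=r\ge2$. It then suffices to prove
\begin{equation}\label{E:local}
 \int_{\Omega\cap B\cap\{\delta<t\}}\delta^{2p-1}|\nabla^3h|^p\le C\omega(t)^p\qquad(0<t<1)
\end{equation}
for some ball $B$ about an arbitrary boundary point, which we take as the origin. After a rotation, $\Omega$ coincides near $0$ with $D=\{x_d>\varphi(x)\}$, where $\varphi(0)=0$ and $\nabla\varphi(0)=0$. Cutting off $\varphi$ at a small scale, we may assume that $\nabla\varphi$ has modulus of continuity $C\omega$ on $\R^{d-1}$ and that $\|\nabla\varphi\|_\infty$ is as small as we wish in terms of $d$ and $p$.

\emph{Step 1: A Cauchy formula.} Let $\chi$ be a cut-off function supported in this neighborhood and equal to $1$ near $0$. Let $U=1_D\,\chi\nabla h$, and let $a(x)$ be the nontangential limit of $U$ at $\Phi(x)$. By (F1), $a\in L^p$. In the sense of distributions,
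\[
 U_i=\partial_i\Gamma*\div U+\sum_k\partial_k\Gamma*(\partial_kU_i-\partial_iU_k).
\]
To compute $\div U$ and $\partial_kU_i-\partial_iU_k$, integrate by parts on $D+\tau\e_d$ and let $\tau\to0$, using (F1). The result is
\begin{equation}\label{E:Cauchy}
 U=\cC a+W\quad\text{in }D,\qquad
 (\cC a)_i=\cR_i(\nu\cdot a)+\sum_k\cR_k(\nu_ka_i-\nu_ia_k).
\end{equation}
Here $W$ is a potential with density supported in $\supp\nabla\chi$, so it is smooth in a full neighborhood of $0$. When we pass to the boundary, the jump terms add up to $a/2$. Thus, near $x=0$,
\begin{equation}\label{E:bdry}
 a_i=2R_i(\nu\cdot a)+2\sum_kR_k(\nu_ka_i-\nu_ia_k)+2W_i\circ\Phi .
\end{equation}

\emph{Step 2: Translations.} Write $b^y=b(\cdot+y)$, and let $\Lambda$ be the space of scalar or vector functions $b\in L^p(\R^{d-1})$ with $\|b^y-b\|_p=O(\omega(|y|))$. It contains $W^{1,p}$ and is stable under multiplication by $\nu_k$ and by test functions. Differentiating the kernel along the segment between two functions $\varphi_0,\varphi_1$ with Lipschitz constants at most $1$, we get from (F2)
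\begin{equation}\label{E:lip}
 \|R_i^{\varphi_1}-R_i^{\varphi_0}\|_{L^p\to L^p}\le C(d,p)\,\|\nabla\varphi_1-\nabla\varphi_0\|_\infty .
\end{equation}
Since $(R_i^\varphi b)^y=R_i^{\varphi^y}b^y$, it follows that $R_i\Lambda\subset\Lambda$.

Moreover, for $\zeta\in C_0^\infty(\R^{d-1})$ the commutator $[\zeta,R_i]$ maps $L^p$ into $W^{1,p}\subset\Lambda$. To see this, truncate its kernel smoothly at $|x-y|\simeq\eps$ and differentiate in $x$. This produces truncated kernels as in (F2), multiplied by bounded functions of $x$, and a kernel of size $O(\eps^{1-d})$ supported in $|x-y|\le C\eps$. All these operators are bounded on $L^p$ uniformly in $\eps$.

\emph{Step 3: The boundary condition.} We have $(\chi\nabla v_0)\circ\Phi\in\Lambda$. Hence the Dirichlet condition implies $\nu_ka_i-\nu_ia_k\in\Lambda$ for all $i,k$, and the Neumann condition implies $\nu\cdot a\in\Lambda$. Define an operator $T=T^\varphi$ as follows, where $i<d$:
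\begin{align*}
 &\text{Dirichlet case:}&(Ta)_i&=\nu_ia_d,&(Ta)_d&=2R_d(\nu\cdot a);\\
 &\text{Neumann case:}&(Ta)_i&=2\sum_kR_k(\nu_ka_i-\nu_ia_k),&(Ta)_d&=-\sum_{k<d}\nu_ka_k .
\end{align*}
Let $\zeta$ be a cut-off function with small support that equals $1$ near $0$. The boundary condition and \eqref{E:bdry} give $\zeta(a-Ta)\in\Lambda$. By the commutator bound, $b=\zeta a$ satisfies $\beta:=b-Tb\in\Lambda$.

For $\varphi=0$ we have $\nu=\e_d$ and $R_d=0$, so that $T^0=0$. The estimate \eqref{E:lip} carries over to $T$. We may therefore assume that $T^\varphi$ and all $T^{\varphi^y}$ have norm at most $\frac12$ on $L^p$. In the identity
\[
 b^y-b=T^{\varphi^y}(b^y-b)+(T^{\varphi^y}-T^\varphi)b+(\beta^y-\beta)
\]
the last two terms are $O(\omega(|y|))$ in $L^p$, and the first can be absorbed. Hence $b\in\Lambda$.

\emph{Step 4: Return to the interior.} By \eqref{E:Cauchy}, $\nabla h-\cC b$ extends smoothly to a neighborhood of $0$. It contributes $O(t^{2p})$ to \eqref{E:local}. Put
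\[
 \Theta_\tau b(x)=\tau^2(\nabla^2\cC b)(\Phi(x)+\tau\e_d).
\]
It remains to show that $\int_0^t\|\Theta_\tau b\|_p^p\,\frac{d\tau}\tau\le C\omega(t)^p$. Mollifying at scale $t$, write $b=b_0+b_1$ with $\|b_0\|_p\le C\omega(t)$ and $\|\nabla b_1\|_p\le C\omega(t)/t$.

The kernel of $\Theta_\tau$ is bounded by $C\tau^2(\tau+|x-y|)^{-d-1}$, so these operators are uniformly bounded on $L^\infty$. By (F3) and interior estimates, $\Theta$ maps $L^2$ into $L^2(dx\,d\tau/\tau)$. Interpolation gives
\[
 \int_0^\infty\|\Theta_\tau b_0\|_p^p\,\frac{d\tau}\tau\le C\|b_0\|_p^p\le C\omega(t)^p .
\]
For a constant vector $c$, the integrand defining $(\cC c)_i$ is $\nu(y)\cdot Z(X-\Phi(y))$, where $Z=c\,\partial_i\Gamma+c_i\nabla\Gamma-(c\cdot\nabla\Gamma)\e_i$ is divergence free away from $0$. The divergence theorem below the graph, applied to the second derivatives of $Z$, shows that $\Theta_\tau c=0$. Consequently
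\[
 \|\Theta_\tau b_1\|_p\le C\int_{\R^{d-1}}\frac{\tau^2\,\|b_1^y-b_1\|_p}{(\tau+|y|)^{d+1}}\,dy\le C\tau\|\nabla b_1\|_p\le C\,\frac\tau t\,\omega(t).
\]
Integration over $0<\tau<t$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}\,{\rm(a)}]
We apply Lemma~\ref{L:layers} with $l=3$. By \eqref{E:tail}, $(E_j(p))_j\in\ell^r$. This settles the case $\sigma=0$, $q\ge r$, and by embedding the case $\sigma<0$ in both scales. For $\sigma>0$, use $E_j(p)\le C\omega_j$. For $\sigma=0$ and $q<r$, H\"older's inequality and \eqref{E:tail} give
\[
 \sum_{2^k\le j<2^{k+1}}E_j(p)^q\le C2^{k(1-q/r)}\omega_{2^k}^{\,q}\le C\sum_{2^{k-1}<j\le2^k}j^{-q/r}\omega_j^{\,q},
\]
and we sum over $k$. Finally, for $0\le\sigma<1$ the lemma shows that $v\in F^s_{p,q}$ is equivalent to $v\in B^s_{p,p}$.
\end{proof}

\section{A domain with the least possible regularity}\label{S:lower}

With $f$ from Lemma~\ref{L:f}, let
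\[
 H(x)=C_2+\sum_{k=1}^{d-1}\int_0^{x_k}f,\qquad \rho(x)=\sqrt{1-|x|^2},
\]
where $C_2$ is so large that $H\ge1$ for $|x|\le2$. Define
\[
 \Omega=\{(x,x_d)\mid |x|<1,\ |x_d|<\rho(x)H(x)\}.
\]
This is the image of the unit ball under the $C^{1,\omega}$ diffeomorphism $(x,x_d)\mapsto(x,H(x)x_d)$, so it is a $C^{1,\omega}$ domain.

No open piece of $\partial\Omega$ is of class $C^2$. Otherwise $f$ would be Lipschitz on some interval, and $w_j=O(2^{-j})$ on a smaller one. This contradicts Lemma~\ref{L:f}\,(i) and \eqref{E:lambda}.

\begin{lemma}\label{L:flat}
If the gradient of a solution $v$ on $\Omega$ has nontangential limit zero almost everywhere, then $v$ is flat.
\end{lemma}

\begin{proof}
By (F1), the extension of $\nabla v$ by zero is curl free in $\R^d$ and has divergence $1_\Omega g$. It therefore lies in $H^1(\R^d)$. Thus $\partial_iv\in H_0^1(\Omega)$ solves \eqref{E:Dir} with right hand side $\partial_ig$.

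Apply (F1) to these solutions. The symmetric matrix $\nabla^2v$ has nontangential limits whose rows are parallel to $n$ and whose trace is $g$. So the limits equal $g\,n\otimes n$, which is continuous. By the uniqueness statement in (F1), the entries of $\nabla^2h$ are the classical solutions of Dirichlet problems with continuous data. Hence $v\in C^2(\overline\Omega)$, and after subtraction of a constant $v$ has zero Cauchy data.

We now use a theorem of Kinderlehrer and Nirenberg \cite[Theorem~1]{KN}. Suppose that a solution of $\Delta v=g$, with smooth $g$, is $C^2$ up to a $C^1$ boundary and has zero Cauchy data there. Then the boundary is $C^\infty$ near each of its points where $g\ne0$. As our boundary is nowhere $C^2$, we conclude that $g=0$, and hence $\nabla^2v=0$, on $\partial\Omega$. So each $\partial_iv$ again satisfies the hypothesis of the lemma, and the assertion follows by induction.
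\end{proof}

The lower bounds are expressed in terms of
\[
 \tE_j(p)=\sum_{k\ge j}2^{j-k}E_k(p).
\]
The inequalities \eqref{E:Holder} and \eqref{E:tail} remain true with $\tE$ in place of $E$, by H\"older's and Young's inequalities for sums.

\begin{proposition}\label{P:key}
Let $v$ be a solution on $\Omega$ that is not flat, and let $1\le p<\infty$. There are a weight $\theta$ as in Lemma~\ref{L:f} and a nonnegative sequence $(\kappa_j)\in\ell^r$ such that for all large $j$
\begin{equation}\label{E:key}
 \|w_j\|_{L^p(\theta\,dx)}\le C\tE_j(p)+\omega_j\kappa_j .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: A field with zero flux.} By Lemma~\ref{L:flat} and the symmetry of $\Omega$, we may assume that the limit of $\nabla v$ is non-zero on a set of positive measure in the lower half of the boundary. This half is the graph of $\varphi=-\rho H$, and we use $\Phi$ and $\nu$ as before.

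In the Neumann case the limit is tangential, so for some $i<d$ the limit of $\partial_iv$ does not vanish almost everywhere. We put $z=\nabla v$ and $g_0=g$. In the Dirichlet case the limit is normal, so that of $\partial_dv$ does not vanish almost everywhere. We put $i=1$, $z=(\partial_dv)\e_1-(\partial_1v)\e_d$ and $g_0=0$. In both cases $z_i$ has a non-zero limit on a set of positive measure, and
\begin{equation}\label{E:weak}
 \int_\Omega(z\cdot\nabla\phi+g_0\phi)=0\qquad\text{for all Lipschitz functions }\phi .
\end{equation}
In the Dirichlet case this follows by approximating $v$ in $H^1$ by functions in $C_0^\infty(\Omega)$.

For $|x|<1$ and small $t=2^{-j}$, let $Q\subset\R^{d-1}$ be the cube with center $x$ and side $2(K+1)t$. Let
\[
 \Pi=\{\Phi(y)+\tau\e_d\mid y\in Q,\ 0<\tau<t\},
\]
and let $\Pi^+$ be the part of $\Pi$ where $\tau>t/2$. The mean value $\bar z=\bar z(x,j)$ of $z$ over $\Pi^+$ converges for almost every $x$ to the nontangential limit of $z$. By Egorov's theorem, there is a compact set $\Sigma\subset\{|x|<1\}$ of positive measure such that
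\begin{equation}\label{E:Egorov}
 |\bar z_i|\ge c>0,\qquad|\bar z|\le C\qquad\text{for $x\in\Sigma$ and all large $j$.}
\end{equation}
The estimates below are uniform for such $x$ and $j$. Note that $c\tau\le\delta\le\tau$ on $\Pi$.

\emph{Step 2: Affine approximation.} If $w$ has mean value zero on $\Pi^+$, then
\[
 \int_\Pi\tau^k|w|\le C\int_\Pi\tau^{k+1}|\nabla w|\qquad(k=0,1).
\]
On $\Pi^+$ this is Poincar\'e's inequality. For $\tau<t/2$, multiply the inequality
\[
 |w(\Phi+\tau\e_d)|\le|w(\Phi+(\tau+\tfrac t2)\e_d)|+\int_\tau^t|\nabla w(\Phi+\tau'\e_d)|\,d\tau'
\]
by $\tau^k$ and integrate. Let $P$ be the affine field for which $z-P$ and $\nabla(z-P)$ have mean value zero on $\Pi^+$. Using both values of $k$, we obtain
\begin{equation}\label{E:Poincare}
 \int_\Pi|z-P|\le C\int_\Pi\tau^2|\nabla^3v|,\qquad|\nabla P|\le Ct^{-d}\int_{\Pi^+}|\nabla^2v| .
\end{equation}

\emph{Step 3: Testing with a wavelet.} Let $I\in\cD_j$ contain $x_i$, and fix $\eta\in C_0^\infty(-1,1)$ with integral $1$. Put
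\[
 \beta(y)=t^{1-d}\,\psi_I(y_i)\prod_{k<d,\,k\ne i}\eta\Big(\frac{y_k-x_k}t\Big).
\]
This function is supported in $Q$ and has $\|\beta\|_1\le C$. It is orthogonal to affine functions and to functions that do not depend on $y_i$. Define $\phi(\Phi(y)+\tau\e_d)=\beta(y)(1-\tau/t)$ on $\Pi$, and $\phi=0$ elsewhere in $\Omega$. Then $|\nabla\phi|\le Ct^{-d}$, $\int|\phi|\le Ct$ and $\int\phi=0$. The divergence theorem and \eqref{E:weak} give
\[
 -\int_Q\beta\;\nu\cdot(P\circ\Phi)\,dy=\int_\Pi(P-z)\cdot\nabla\phi+\int_\Pi(\div P-g_0)\,\phi .
\]
On $\Pi$ the function $\div P-g_0$ is constant up to $O(t)$, so the last integral is $O(t^2)$. By \eqref{E:Poincare},
\begin{equation}\label{E:flux1}
 \Big|\int_Q\beta\;\nu\cdot(P\circ\Phi)\,dy\Big|\le Ct^{-d}\int_\Pi\tau^2|\nabla^3v|+Ct^2 .
\end{equation}

We next evaluate the left hand side. We have $P\circ\Phi=\bar z+\nabla P\,(\Phi-Y)$, where $Y$ is the centroid of $\Pi^+$. On $Q$, the vector $\nu$ is constant up to $O(\omega_j)$, while $\Phi-Y$ is $O(t)$ and is affine up to $O(t\omega_j)$. The term containing $\nabla P$ therefore contributes $O(t\omega_j|\nabla P|)$.

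For the term containing $\bar z$, recall that $\nu_d=1$. For $k<d$ and $y\in Q$, since $t\le\omega_j$,
\[
 \nu_k(y)=\rho(y)f(y_k)+H(y)\partial_k\rho(y)=\rho(x)f(y_k)+(\text{affine function of }y)+O(t\omega_j).
\]
The integral of $\beta(y)f(y_k)$ is zero for $k\ne i$, and has absolute value $w_j(x_i)$ for $k=i$. Hence
\begin{equation}\label{E:flux2}
 \Big|\int_Q\beta\;\nu\cdot(P\circ\Phi)\,dy\Big|=\rho(x)\,|\bar z_i|\,w_j(x_i)+O\big(t\omega_j(|\bar z|+|\nabla P|)\big).
\end{equation}
Combine \eqref{E:Egorov}--\eqref{E:flux2}, and replace $v$ by $h$ at the cost of $O(t\omega_j)$. For $x\in\Sigma$ we find
\[
 w_j(x_i)\le Ct^{-d}\int_\Pi\tau^2|\nabla^3h|+C\omega_j\Big(t^{1-d}\int_{\Pi^+}|\nabla^2h|+t\Big).
\]

\emph{Step 4: Integration over $\Sigma$.} Take norms in $L^p(\Sigma)$. On the left we get $\|w_j\|_{L^p(\theta\,dx)}$, where $\theta(x_i)$ is the measure of the slice of $\Sigma$ at $x_i$; for $d=2$, $\theta=1_\Sigma$. Let $\Sigma'\subset\{|x|<1\}$ be a compact neighborhood of $\Sigma$. Averaging over $Q$ does not increase $L^p$ norms, so the first term on the right has norm at most
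\[
 \frac Ct\int_0^t\tau^2\|\nabla^3h(\Phi+\tau\e_d)\|_{L^p(\Sigma')}\,d\tau\le C\sum_{k\ge j}2^{j-k}E_k(p).
\]
Here we used H\"older's inequality on each dyadic interval of $\tau$. In the same way, the second term has norm at most $\omega_j\kappa_j$ with
\[
 \kappa_j=C2^{-j}+C\sum_{j\le k\le j+C}E_k^{(2)}(p).
\]
Since $h\in B^{1+1/p}_{p,r}$ by part (a) of the theorem, Lemma~\ref{L:layers} with $l=2$ shows that $(\kappa_j)\in\ell^r$.
\end{proof}

The resulting lower bounds match the upper bound \eqref{E:tail}. This allows us to extend them to $p<1$.

\begin{corollary}\label{C:lower}
Let $v$ be a solution on $\Omega$ that is not flat, and let $0<p<\infty$. There is $c>0$ such that for all large $m\in\cM$
\begin{equation}\label{E:lower}
 \tE_{j_m}(p)\ge c\,8^{-m},\qquad
 \#\big\{j\in J_m\mid\tE_j(p)\ge c\,8^{-m}N_m^{-1/r}\big\}\ge cN_m .
\end{equation}
\end{corollary}

\begin{proof}
Apply Proposition~\ref{P:key} with the exponent $p_1=\max(p,1)$, which has the same value of $r$. As $m\to\infty$, we have $\omega_{j_m}\kappa_{j_m}=o(8^{-m})$ and, by H\"older's inequality, $\sum_{j\in J_m}\omega_j\kappa_j=o(8^{-m}N_m^{1-1/r})$. So Lemma~\ref{L:f} gives, for large $m\in\cM$,
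\[
 \tE_{j_m}(p_1)\ge c_1\,8^{-m},\qquad\sum_{j\in J_m}\tE_j(p_1)\ge c_1\,8^{-m}N_m^{1-1/r}.
\]
This contains the first assertion for $p\ge1$. For $p<1$ it follows from \eqref{E:Holder}, because $\tE_{j_m}(2)\le C8^{-m}$.

For the second assertion put $\xi_j=8^mN_m^{1/r}\tE_j(p_1)$ and $\gamma_j=8^mN_m^{1/r}\tE_j(r)$. By the last display, \eqref{E:Holder} and \eqref{E:tail},
\[
 \sum_{j\in J_m}\xi_j\ge c_1N_m,\qquad \xi_j\le C\gamma_j,\qquad\sum_{j\in J_m}\gamma_j^{\,r}\le CN_m .
\]
The indices with $\gamma_j>A$ contribute at most $CA^{1-r}N_m$ to the first sum. Fix $A$ so large that this is at most $c_1N_m/4$. The indices with $\xi_j<c_1/2$ contribute at most $c_1N_m/2$. Hence at least $c_1N_m/(4CA)$ indices satisfy both $\xi_j\ge c_1/2$ and $\gamma_j\le A$. For these we have $\tE_j(p)\ge c\,8^{-m}N_m^{-1/r}$, directly if $p\ge1$ and by \eqref{E:Holder} if $p<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}\,{\rm(b)}]
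In view of (a), only the necessity of admissibility remains, and we may assume $\sigma\ge0$. Let $v\in B^s_{p,q}(\Omega)$ be a solution that is not flat. If $\sigma\le1$, Lemma~\ref{L:layers} gives $(2^{j\sigma}E_j(p))_j\in\ell^q$, and therefore
\begin{equation}\label{E:sum}
 \big(2^{j\sigma}\tE_j(p)\big)_j\in\ell^q .
\end{equation}

For $\sigma=1$, \eqref{E:lower} and \eqref{E:sum} would make $\lambda_m$ bounded on $\cM$, contrary to \eqref{E:lambda}. Thus $v\notin B^{2+1/p}_{p,\infty}$. By embedding, this excludes all Besov and Triebel--Lizorkin spaces with $\sigma\ge1$.

For $0<\sigma<1$, put $\alpha_m=2^{\sigma j_m}8^{-m}$. By \eqref{E:lower} and \eqref{E:sum}, $(\alpha_m)_{m\in\cM}\in\ell^q$. For $m\ge1$ outside $\cM$ we have $\alpha_m=8^{\sigma-1}\alpha_{m-1}$, so the whole sequence $(\alpha_m)$ lies in $\ell^q$. The $\ell^q$ norm of $(2^{j\sigma}\omega_j)_{j\in J_m}$ is at most $C\alpha_m$. Hence $(s,p,q)$ is admissible.

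For $\sigma=0$ and $q<r$, the second part of \eqref{E:lower} and \eqref{E:sum} show that the sum of $8^{-mq}N_m^{1-q/r}$ over $m\in\cM$ is finite. The sum over the other $m\ge1$ is finite because $N_m=3$ there. Since
\[
 \sum_{j\in J_m}j^{-q/r}\omega_j^{\,q}\le C\,8^{-mq}N_m^{1-q/r}\qquad(m\ge1),
\]
the triple is again admissible.

Finally, for $0\le\sigma<1$, membership in $F^s_{p,q}$ is equivalent to membership in $B^s_{p,p}$ by Lemma~\ref{L:layers}.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{C:C1} and \ref{C:threshold}]
For $1\le p<2$, the triple $(1+\frac1p,p,p)$ is admissible exactly when $\sum_jj^{-p/2}\omega_j^{\,p}<\infty$. This proves Corollary~\ref{C:threshold}, with the help of \eqref{E:W21} when $p=1$.

If $\omega_j\ge c/\log(j+2)$, the last two cases of \eqref{E:adm} never occur. The equivalences in Corollary~\ref{C:C1} then follow from the theorem and \eqref{E:W21}.

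For the statement about $\Xi$, we may decrease the weight so that $\Xi\le1+|\xi|$. If $v$ has an extension of the stated kind, then so does $h$. Let $\eta$ be the radial function used in \eqref{E:mean}. That formula with $l=3$ and Plancherel's theorem give $E_j(2)\le C\eps_j$, where
\[
 \eps_j=\sup_{\xi}\frac{|2^{-j}\xi|^{3/2}\,|\widehat\eta(2^{-j}\xi)|}{\Xi(\xi)}.
\]
The sequence $\eps_j$ tends to zero and does not depend on the domain. By taking a least concave majorant and normalizing it, we can choose the modulus in advance so that $\omega_j\ge c/\log(j+2)$ and $\sup_{k\ge j}\eps_k=o(\omega_j)$. Then $\tE_{j_m}(2)=o(8^{-m})$, and Corollary~\ref{C:lower} shows that $v$ must be flat.
\end{proof}

\end{document}
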